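# Generalized MICZ-Kepler Problems and Restriction to the Light Cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng and Zhang proved that the bound states of a $(2n+1)$-dimensional generalized MICZ-Kepler problem form a unitary highest weight module of $\mathrm{Spin}(2,2n+2)$, and they decomposed this module under two subgroups. We give a short proof of their theorem for every $n\ge1$ and every magnetic charge. The dynamical symmetry is obtained by restricting a generalized Verma module to the light cone, so its commutation relations need no verification. The highest weight, both decompositions and the energy spectrum then follow without special functions.

## 1. Introduction

The quantum Kepler problem describes a particle bound by a $1/r$ potential. McIntosh and Cisneros [MC] and Zwanziger [Zw] found that its hidden symmetry survives when the centre carries a magnetic charge, provided an inverse square term is added to the potential. Iwai [I] found a five-dimensional version, and Meng [M1] constructed versions in all dimensions from three on. These systems are the *generalized MICZ-Kepler problems*.

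Their dynamical symmetry was found by Barut and Bornzin [BB] in dimension three and by Pletyukhov and Tolkachev [PT] in dimension five. Meng and Zhang [MZ] treated all odd dimensions, and our purpose is to give a simpler proof of their result.

**Theorem 1** (Meng–Zhang). *Let $n\ge1$ be an integer, let $\mu\in\frac12\mathbb Z$, and put $l_\mu=l+|\mu|+n-1$. Write $\mathscr H(\mu)$ for the Hilbert space of bound states of the generalized MICZ-Kepler problem of dimension $2n+1$ and magnetic charge $\mu$.*

*1) The rotation action of $\mathrm{Spin}(2n+1)$ on $\mathscr H(\mu)$ extends to a natural unitary action of $\mathrm{Spin}(2,2n+2)$. The result is the irreducible unitary highest weight module with highest weight $(-(n+|\mu|),|\mu|,\dots,|\mu|,\mu)$. It lies at the first reduction point of the Enright–Howe–Wallach diagram, and hence outside the discrete series.*

*2) Under $\mathrm{Spin}(2,1)\times_{\mathbb Z_2}\mathrm{Spin}(2n+1)$,*
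$$\mathscr H(\mu)=\widehat\bigoplus_{l\ge0}\ \mathcal D^-_{2l_\mu+2}\otimes D_l .$$
*Here $\mathcal D^-_{2l_\mu+2}$ is the anti-holomorphic discrete series representation of highest weight $-l_\mu-1$, and $D_l$ is irreducible of highest weight $(l+|\mu|,|\mu|,\dots,|\mu|)$.*

*3) Under the maximal compact subgroup $K=\mathrm{Spin}(2)\times_{\mathbb Z_2}\mathrm{Spin}(2n+2)$,*
$$\mathscr H(\mu)=\widehat\bigoplus_{l\ge0}\ D(-l_\mu-1)\otimes D^l .$$
*Here $D(-l_\mu-1)$ is the character of weight $-l_\mu-1$, and $D^l$ is irreducible of highest weight $(l+|\mu|,|\mu|,\dots,|\mu|,\mu)$.*

The action we construct is exactly the one in [MZ]; see Remark 2.

The only earlier proof we know is that of [MZ], which is carried over to even dimensions in [M2]. It checks the commutation relations case by case, using curvature identities from [M1]. It also takes the eigenfunctions from [M1], and it fixes the sign of the last entry of the highest weight by integrating an explicit monopole harmonic.

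We start instead from a generalized Verma module, where the commutation relations hold by definition. Its elements are vector-valued polynomials on Minkowski space. We restrict them to the light cone and project them onto the monopole bundle. One short identity, Eq. (12), shows that the action descends. The highest weight, including its sign, is inherited from the Verma module, and a scaling argument produces all the bound states. No gauge potential, curvature identity or Laguerre polynomial is needed, and no result of [MZ] or [M1] is used.

Section 2 reviews the problems and embeds the monopole bundle in a trivial bundle. Section 3 constructs the dynamical symmetry. Section 4 identifies the bound states with the image of the Verma module, and Section 5 completes the proof. The appendix compares two definitions of a bound state.

Several ideas come from earlier work.

- The operators (10) and the energy-dependent rescaling are those of [BB, MZ].
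- The modules are the massless representations of the conformal group. Their realization on the light cone was studied by Mack and Todorov [MT] and, in all dimensions, by Angelopoulos and Laoues [AL]. Clerc [C] obtains vector-valued $L^2$-models by the Laplace transform.
- For $\mu=0$, second order operators tangent to a cone appear in [BT, KM, HKM], and the Cayley transform to a polynomial model appears in [HKMØ]. These are the closest precedents for our method.
- Writing a generalized Verma module in terms of differential operators is standard; see [KP].
- The proof of the virial identity by finite dilations is Weidmann's [W].

What we add is the restriction map of Section 3.2 for arbitrary charge, and the deduction of the whole of Theorem 1 from it.

## 2. Review of the generalized MICZ-Kepler problems

### 2.1 Notation

Throughout,
$$D=2n+1,\qquad s=|\mu|,\qquad c=s^2+(n-1)s,\qquad \nu_l=l+n+s=l_\mu+1 .$$
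The indices $\alpha,\beta$ run from $1$ to $D$ and are summed when repeated. The indices $A,B$ run from $-1$ to $D+1$, and $\eta=\mathrm{diag}(1,1,-1,\dots,-1)$.

Let $\mathfrak g$ be the complexified Lie algebra of $G=\mathrm{Spin}(2,2n+2)$. It is spanned by elements $J_{AB}=-J_{BA}$ with
$$[J_{AB},J_{A'B'}]=-i\eta_{AA'}J_{BB'}-i\eta_{BB'}J_{AA'}+i\eta_{AB'}J_{BA'}+i\eta_{BA'}J_{AB'}. \tag{1}$$
The $iJ_{AB}$ span the real Lie algebra, and the $iJ_{A0}$ generate it. The $J_{AB}$ with $A,B\ge1$ span $\mathfrak s=\mathfrak{so}(2n+2)$, and the $J_{\alpha\beta}$ span $\mathfrak{so}(2n+1)$. A weight is a list of eigenvalues of
$$H_0=-J_{-1,0},\qquad H_j=J_{2j-1,2j}\quad(1\le j\le n+1),$$
and the positive roots are $e^j\pm e^k$ with $j<k$. These are the conventions of [MZ], whose $M_{AB}$ is our $-J_{AB}$.

Let $\mathbf s^{2\mu}$ be the irreducible $\mathrm{Spin}(2n)$-module of highest weight $(s,\dots,s,\mu)$. We use two instances of the classical interlacing rules [Zh, §129]. First,
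$$D^I|_{\mathrm{Spin}(2n+1)}=D_0\oplus\dots\oplus D_I . \tag{2}$$
Second, the irreducible $\mathrm{Spin}(2n+1)$-modules that contain $\mathbf s^{2\mu}$ are the $D_l$, and each contains it once.

### 2.2 The problems and their bound states

Let $r=|x|$ on $\mathbb R^D_*=\mathbb R^D\setminus\{0\}$. Regard $\mathrm{Spin}(2n)$ as the stabilizer of the point $-e_D\in\mathrm S^{2n}$. The monopole bundle $\mathcal S^{2\mu}$ is the pullback to $\mathbb R^D_*$ of
$$\mathrm{Spin}(2n+1)\times_{\mathrm{Spin}(2n)}\mathbf s^{2\mu}\to \mathrm S^{2n},$$
with its natural invariant connection $\nabla$. By Frobenius reciprocity,
$$L^2(\mathcal S^{2\mu}|_{\mathrm S^{2n}})=\widehat\bigoplus_{l\ge0}\mathscr R_l,\qquad \mathscr R_l\cong D_l . \tag{3}$$

The choice of $-e_D$ fixes the sign convention for the charge; choosing $e_D$ would interchange $\mathcal S^{2\mu}$ and $\mathcal S^{-2\mu}$. Theorem 1 for one convention implies it for the other. Indeed, the automorphism of $G$ that reflects the axis $D+1$ fixes $\mathrm{Spin}(2)$ and $\mathrm{Spin}(2n+1)$ pointwise and negates $H_{n+1}$.

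**Definition** [M1]. The generalized MICZ-Kepler problem of dimension $D$ and charge $\mu$ has the sections of $\mathcal S^{2\mu}$ as wave functions, and hamiltonian
$$H=-\frac12\Delta_\mu+\frac{c}{2r^2}-\frac1r,\qquad \Delta_\mu=\nabla_\alpha\nabla_\alpha . \tag{4}$$

We need three hermitian forms:
$$\langle\phi,\psi\rangle=\int\phi^\dagger\psi\,d^Dx,\qquad (\phi,\psi)=\int\phi^\dagger\psi\,\frac{d^Dx}{r},$$
$$q(\phi,\psi)=\langle\nabla_\alpha\phi,\nabla_\alpha\psi\rangle+c\,\langle\phi/r,\psi/r\rangle .$$
The first is the physical inner product, with norm $\|\cdot\|$. Let $\mathcal L$ be the Hilbert space defined by the second. Let $\mathcal Q$ be the completion of $C_c^\infty(\mathcal S^{2\mu})$ in the norm $\|\psi\|+\|\nabla\psi\|$. Hardy's inequality along rays gives
$$\|\psi/r\|\le2\|\partial_r\psi\|\le2\|\nabla\psi\|.$$
Hence $\mathcal Q\subset\mathcal L$, and all three forms are continuous on $\mathcal Q$.

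As a self-adjoint operator, $H$ is the Friedrichs extension of (4). Thus a *bound state* of energy $E\in\mathbb R$ is a $\psi\in\mathcal Q$ such that
$$\tfrac12q(\phi,\psi)=(\phi,\psi)+E\langle\phi,\psi\rangle\qquad\text{for all }\phi\in\mathcal Q, \tag{5}$$
and $\mathscr H(\mu)$ is the closed span of the bound states in $L^2(\mathcal S^{2\mu})$. For the ordinary hydrogen atom this imposes the usual boundary condition at the origin. In every other case the bound states are simply the square integrable solutions of $H\psi=E\psi$; see the appendix.

### 2.3 Basic identities for the monopole bundle

Let $V=D^0$ be the unitary $\mathfrak s$-module of highest weight $(s,\dots,s,\mu)$. By (2) it remains irreducible under $\mathrm{Spin}(2n+1)$. Write $S_{\alpha\beta}$ and $S_\alpha$ for the hermitian operators by which $J_{\alpha\beta}$ and $J_{D+1,\alpha}$ act on $V$. Rotations act on $V$-valued functions with generators
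$$-i(x_\alpha\partial_\beta-x_\beta\partial_\alpha)+S_{\alpha\beta}, \tag{6}$$
and by (1) these commute with $x\cdot S=x_\alpha S_\alpha$.

At $x=-e_D$ we have $x\cdot S=H_{n+1}$. So the largest eigenvalue of $x\cdot S$ is $sr$ for every $x\ne0$. Let $P(x)$ be the orthogonal projection onto the corresponding eigenspace. It is smooth, rotation covariant and homogeneous of degree $0$.

**Lemma 1.** *1) The subbundle of $\mathbb R^D_*\times V$ with fibres $P(x)V$ and connection $\nabla_\alpha=P\partial_\alpha$ is $\mathcal S^{2\mu}$.*

*2) We have*
$$P\,(x\cdot S)=srP,\qquad rP\,(\partial_\alpha P)=P\Big(S_\alpha-\frac{sx_\alpha}{r}\Big),\qquad S_\alpha S_\alpha=c+s. \tag{7}$$

*Proof.* 1) Order the Cartan basis as $H_{n+1},H_1,\dots,H_n$. This permutation lies in the Weyl group, so the highest weight of $V$ in the new order is again $(s,\dots,s,\mu)$. The corresponding highest weight vector generates the top eigenspace of $H_{n+1}$ under $\mathfrak{so}(2n)$. Hence the fibre at $-e_D$ is $\mathbf s^{2\mu}$.

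Both connections are pulled back from invariant connections on the sphere. Their difference is therefore given by a $\mathrm{Spin}(2n)$-map $\mathbb R^{2n}\to\mathrm{End}(\mathbf s^{2\mu})$. This map is zero, because a central element lying over $-1\in\mathrm{SO}(2n)$ acts by $-1$ on the source and trivially on the target.

2) The first identity is the definition of $P$.

By covariance and homogeneity, it suffices to check the second at $x=e_D$. For $\alpha=D$ both sides vanish. For $\alpha=a<D$, Eq. (1) gives
$$[S_D,\,S_a\pm iS_{aD}]=\mp(S_a\pm iS_{aD}).$$
Since $P$ projects onto the top eigenspace of $S_D$, it follows that $P(S_a+iS_{aD})=0=(S_a-iS_{aD})P$. In particular $PS_{aD}P=0$. Since $P$ commutes with (6), we have $\partial_aP=i[S_{aD},P]$ at $e_D$. Thus $P(\partial_aP)=-iPS_{aD}=PS_a$.

Finally, $S_\alpha S_\alpha$ is the difference of the Casimir operators of $\mathfrak{so}(2n+2)$ and $\mathfrak{so}(2n+1)$ on $V$. The Casimir operator of $\mathfrak{so}(m)$ has the value $\sum_j\lambda_j(\lambda_j+m-2j)$ at highest weight $\lambda$. So the difference is $(n+1)s(s+n)-ns(s+n)=c+s$. ∎

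From now on, sections of $\mathcal S^{2\mu}$ are $V$-valued functions $\psi$ with $P\psi=\psi$.

## 3. The dynamical symmetry

We name the following elements of $\mathfrak g$:
$$X=J_{-1,0}+J_{D+1,0},\qquad Z_\alpha=J_{\alpha,-1}+J_{\alpha,D+1},\qquad L_\alpha=iJ_{\alpha0},$$
$$Y=J_{-1,0}-J_{D+1,0},\qquad W_\alpha=J_{\alpha,-1}-J_{\alpha,D+1},\qquad \Theta=iJ_{D+1,-1}.$$
The eigenspaces of $\mathrm{ad}\,\Theta$ for the eigenvalues $-1,0,1$ are
$$\mathfrak n_-=\mathrm{span}\{X,Z_\alpha\},\qquad \mathbb C\Theta\oplus\mathfrak l,\qquad \mathfrak n_+=\mathrm{span}\{Y,W_\alpha\},$$
where $\mathfrak l=\mathrm{span}\{J_{\alpha\beta},L_\alpha\}$ is the Lorentz algebra. In particular $\mathfrak n_\pm$ are abelian. From (1) we read off
$$\begin{gathered}[L_\alpha,X]=Z_\alpha,\qquad [L_\alpha,Y]=W_\alpha,\qquad [L_\alpha,W_\beta]=\delta_{\alpha\beta}Y,\\ [Y,X]=2\Theta,\qquad [W_\alpha,X]=[Z_\alpha,Y]=2L_\alpha .\end{gathered} \tag{8}$$

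The Cayley transform is the automorphism $\sigma=e^{-\mathrm{ad}\,Y}e^{\frac12\mathrm{ad}\,X}$ of $\mathfrak g$. It fixes each $J_{\alpha\beta}$, and by (8)
$$\begin{aligned}\sigma(\Theta)&=e^{-\mathrm{ad}\,Y}(\Theta+\tfrac12X)=\tfrac12(X+Y)=-H_0,\\ \sigma(L_\alpha)&=e^{-\mathrm{ad}\,Y}(L_\alpha-\tfrac12Z_\alpha)=\tfrac12(W_\alpha-Z_\alpha)=J_{D+1,\alpha}.\end{aligned} \tag{9}$$
So $\sigma$ maps $\mathfrak l$ onto $\mathfrak s$. We use it to regard $\mathfrak s$-modules as $\mathfrak l$-modules. For example, $L_\alpha$ acts on $V$ as $S_\alpha$.

**Theorem 2.** *There is a unique representation of $\mathfrak g$ on $C^\infty(\mathcal S^{2\mu})$ in which*
$$L_\alpha=r\nabla_\alpha,\qquad X=-r\Delta_\mu+\frac cr,\qquad Y=r. \tag{10}$$
*In this representation $W_\alpha=x_\alpha$ and $\Theta=r\partial_r+n$, and $J_{\alpha\beta}$ is the rotation generator (6).*

Uniqueness holds because $L_\alpha,X,Y$ generate $\mathfrak g$. Existence is proved in the next two subsections.

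### 3.1 The generalized Verma module

Make $V$ a module for $\mathfrak q=\mathfrak n_-\oplus\mathbb C\Theta\oplus\mathfrak l$ by letting $\mathfrak n_-$ act by $0$ and $\Theta$ by $n+s$. Write $t$ for $Y$ and $x_\alpha$ for $W_\alpha$. By the Poincaré–Birkhoff–Witt theorem,
$$\mathcal V:=U(\mathfrak g)\otimes_{U(\mathfrak q)}V=\mathbb C[t,x]\otimes V .$$
Let $\xi\in\mathfrak g$, and let $f$ be a polynomial in $(y_0,\dots,y_D)=(t,x)$. Moving $\xi$ past $f$ in $U(\mathfrak g)$ gives
$$\xi f=f\xi+\sum_j\frac{\partial f}{\partial y_j}[\xi,y_j]+\frac12\sum_{j,k}\frac{\partial^2f}{\partial y_j\partial y_k}[[\xi,y_j],y_k],$$
since all triple brackets vanish. Thus $\mathfrak g$ acts on $\mathcal V$ by differential operators with polynomial coefficients. The $J_{\alpha\beta}$ act by (6), and (8) gives
$$\begin{aligned}\Theta&=t\partial_t+x\cdot\partial+n+s,\\ L_\alpha&=t\partial_\alpha+x_\alpha\partial_t+S_\alpha,\\ -X&=t(\partial_t^2+\partial_\alpha\partial_\alpha)+2(x\cdot\partial+n+s)\partial_t+2S_\alpha\partial_\alpha,\end{aligned} \tag{11}$$
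where $x\cdot\partial=x_\alpha\partial_\alpha$.

A differential operator that kills all polynomials is zero. Hence the same operators define a representation of $\mathfrak g$ on $C^\infty(\mathbb R\times\mathbb R^D_*,V)$.

### 3.2 Proof of Theorem 2

Define $R:C^\infty(\mathbb R\times\mathbb R^D_*,V)\to C^\infty(\mathcal S^{2\mu})$ by
$$\boxed{(RF)(x)=r^sP(x)\,F(r,x).}$$
This map is onto, because $\psi=R(r^{-s}\psi)$ for every section $\psi$. It commutes with rotations, and
$$RY=rR,\qquad RW_\alpha=x_\alpha R,\qquad R\Theta=(r\partial_r+n)R .$$
The chain rule and the second identity in (7) give
$$r\nabla_\alpha RF=r^sP\Big(r\partial_\alpha+x_\alpha\partial_t+\frac{sx_\alpha}r+r(\partial_\alpha P)\Big)F\,\Big|_{t=r}=RL_\alpha F .$$

To treat $X$, we square the operator $L_\alpha$ of (11):
$$\begin{aligned}L_\alpha L_\alpha={}&t^2\partial_\alpha\partial_\alpha+r^2\partial_t^2+2t(x\cdot\partial)\partial_t+(2n+1)t\partial_t+x\cdot\partial\\&+2tS_\alpha\partial_\alpha+2(x\cdot S)\partial_t+S_\alpha S_\alpha .\end{aligned}$$
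Adding $tX$ and using $S_\alpha S_\alpha=c+s$, we get
$$L_\alpha L_\alpha+tX=(r^2-t^2)\partial_t^2+2(x\cdot S-st)\partial_t+\Theta-n+c . \tag{12}$$
Now apply $R$. The first two terms on the right are killed, since $t=r$ on the cone and $P(x\cdot S)=srP$. Therefore
$$(r\nabla_\alpha)(r\nabla_\alpha)R+rRX=(r\partial_r+c)R .$$
As $(r\nabla_\alpha)(r\nabla_\alpha)=r^2\Delta_\mu+r\partial_r$, this says that $RX=(-r\Delta_\mu+c/r)R$.

So the generators $L_\alpha,X,Y$ preserve $\ker R$, and hence so does all of $\mathfrak g$. The quotient representation is the one in Theorem 2. ∎

**Remark 1.** The quadratic relations of [MZ] are not needed for Theorem 1, but they also follow from (12). They assert the vanishing of the symmetric tensor operator
$$Q_{BB'}=\{J_{AB},J^A{}_{B'}\}+2(n-c)\eta_{BB'}.$$
By (8) and (12), $Q_{00}=2(L_\alpha L_\alpha+YX-\Theta+n-c)$ vanishes on sections. The tensor $e_0\otimes e_0$ generates $S^2(\mathbb C^{2n+4})$, since it has a nonzero component in each of the two inequivalent irreducible summands. Hence every $Q_{BB'}$ vanishes.

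## 4. Representation theory: the preliminary part

### 4.1 A polynomial model

Let $\mathcal V_I\subset\mathcal V$ consist of the homogeneous polynomials of degree $I$. Put
$$\mathcal P_I=R(\mathcal V_I),\qquad \mathcal P=R(\mathcal V)=\bigoplus_{I\ge0}\mathcal P_I,\qquad \mathcal M=e^{-r}\mathcal P .$$
The sections in $\mathcal P_I$ are homogeneous of degree $I+s$, so $\Theta=\nu_I$ on $\mathcal P_I$. Since $X$ lowers the degree, the map
$$C=e^{-r}e^{X/2}:\mathcal P\to\mathcal M$$
is well defined and bijective. Moreover,
$$C\xi=\sigma(\xi)\,C\qquad(\xi\in\mathfrak g). \tag{13}$$
Indeed, conjugation by $e^{X/2}$ on $\mathcal V$ is $e^{\frac12\mathrm{ad}\,X}$, and conjugation of a differential operator by $e^{-t}$ is $e^{-\mathrm{ad}\,t}$. So (13) holds for $e^{-t}e^{X/2}$ on $\mathcal V$, and we apply $R$.

In particular $\mathcal M$ is a $\mathfrak g$-module. It is the direct sum of the spaces $\mathcal M_I:=C\mathcal P_I$.

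**Proposition 1.** *1) On $\mathcal M_I$ we have $H_0=-\nu_I$, and $\mathcal M_I\cong D^I$ as an $\mathfrak s$-module.*

*2) $\mathcal M\subset\mathcal Q$, and each $J_{AB}$ is hermitian on $\mathcal M$ with respect to $(\cdot,\cdot)$. For $\chi\in\mathcal M_I$,*
$$\tfrac12q(\phi,\chi)+\tfrac12\langle\phi,\chi\rangle=\nu_I\,(\phi,\chi)\qquad\text{for all }\phi\in\mathcal Q. \tag{14}$$

*3) $\mathcal L$ is the orthogonal Hilbert sum of the $\mathcal M_I$.*

*Proof.* 1) By (9) and (13), it suffices to show that $\mathcal P_I\cong D^I$ as an $\mathfrak l$-module.

We have $\mathcal V_I=S^I(\mathfrak n_+)\otimes V$, where $\mathfrak n_+$ is the vector representation with highest weight vector $x_1+ix_2$. Let $v$ be a highest weight vector of $V$. Then $(x_1+ix_2)^Iv$ is a highest weight vector of weight $(I+s,s,\dots,s,\mu)$. The fibres $P(x)V$ span $V$ by irreducibility, so $P(x)v\ne0$ on a nonempty open set. Hence $R$ does not kill $(x_1+ix_2)^Iv$, and $\mathcal P_I$ contains a copy of $D^I$.

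On the other hand, the eigenvalues of $H_1$ on $\mathcal V_I$ are at most $I+s$. By (3), restriction to the sphere therefore embeds $\mathcal P_I$ in $\mathscr R_0\oplus\dots\oplus\mathscr R_I$. By (2) this space has the same dimension as $D^I$. Thus
$$\mathcal P_I=r^{I+s}(\mathscr R_0\oplus\dots\oplus\mathscr R_I)\cong D^I. \tag{15}$$

2) Each $\chi\in\mathcal M$ is $e^{-r}$ times a finite sum of smooth homogeneous sections of degree $\ge0$. Since $D\ge3$, the sections $\chi$, $\chi/r$ and $\nabla_\alpha\chi$ are square integrable. Cutting $\chi$ off near $0$ and $\infty$, with radial functions whose derivatives are uniformly $O(1/r)$, shows that $\chi\in\mathcal Q$.

For $\phi\in C_c^\infty$, integration by parts gives
$$(\phi,X\chi)=q(\phi,\chi),\qquad(\phi,Y\chi)=\langle\phi,\chi\rangle,\qquad(\phi,L_\alpha\chi)=-\langle\nabla_\alpha\phi,\chi\rangle .$$
By continuity these identities hold for all $\phi\in\mathcal Q$. Taking $\phi\in\mathcal M$ shows that the $iJ_{A0}$ are skew-hermitian. So is the real Lie algebra they generate. Eq. (14) follows because $\frac12(X+Y)=\nu_I$ on $\mathcal M_I$.

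3) The $\mathcal M_I$ are mutually orthogonal by 1) and 2). Suppose $\psi\in\mathcal L$ is orthogonal to $\mathcal M$, and put $f=r^{s-1}e^{-r}\psi$. By the Cauchy–Schwarz inequality $e^{r/2}f$ is integrable, so the Fourier transform of $f$ is real analytic.

Pair $\psi$ with $e^{-r}r^sp(x)P(x)w\in\mathcal M$, where $p$ is any polynomial and $w\in V$. Since $P\psi=\psi$, we find that all moments of $f$ vanish. So the Fourier transform has zero Taylor series at the origin, and $f=0$. ∎

### 4.2 Twisting the bound states

For $a>0$ write $\psi_a(x)=\psi(ax)$.

**Proposition 2.** *The eigenvalues of $H$ are $E_I=-1/(2\nu_I^2)$ for $I=0,1,2,\dots$. If $\mathscr H_I$ denotes the eigenspace of $E_I$, then*
$$\tau(\psi)=\nu_I^{\,n+1}\psi_{\nu_I}\qquad(\psi\in\mathscr H_I)$$
*defines a unitary map $\tau:\mathscr H(\mu)\to\mathcal L$. It maps $\mathscr H_I$ onto $\mathcal M_I$ and commutes with rotations.*

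*Proof.* Dilating both arguments multiplies $q$, $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ by $a^{2-D}$, $a^{1-D}$ and $a^{-D}$ respectively. So for each $a>0$, Eq. (5) is equivalent to
$$\tfrac12q(\phi,\psi_a)=a(\phi,\psi_a)+a^2E\langle\phi,\psi_a\rangle\qquad\text{for all }\phi\in\mathcal Q. \tag{16}$$

Let $\psi\neq0$ be a bound state. Take $\phi=\psi$ in (16), and subtract the complex conjugate of (5) with $\phi=\psi_a$. This gives
$$(a-1)\big[(\psi,\psi_a)+(a+1)E\langle\psi,\psi_a\rangle\big]=0 .$$
Dividing by $a-1$ and letting $a\to1$ yields the virial identity
$$(\psi,\psi)=-2E\,\|\psi\|^2 . \tag{17}$$
Hence $E=-1/(2\nu^2)$ for some $\nu>0$.

For $a=\nu$, Eq. (16) reads
$$\tfrac12q(\phi,\psi_\nu)+\tfrac12\langle\phi,\psi_\nu\rangle=\nu\,(\phi,\psi_\nu).$$
Take $\phi=\chi\in\mathcal M_I$ here and $\phi=\psi_\nu$ in (14). Comparing the two gives $(\nu-\nu_I)(\chi,\psi_\nu)=0$. By part 3) of Proposition 1, we conclude that $\nu=\nu_I$ for some $I$ and that $\psi_\nu\in\mathcal M_I$.

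Conversely, (14) and (16) show that $\chi_{1/\nu_I}$ is a bound state of energy $E_I$ for each $\chi\in\mathcal M_I$. So $\tau(\mathscr H_I)=\mathcal M_I$.

For $\psi\in\mathscr H_I$, Eq. (17) gives
$$(\tau\psi,\tau\psi)=\nu_I^2\,(\psi,\psi)=\|\psi\|^2.$$
Both families of eigenspaces are orthogonal and complete, so $\tau$ is unitary. It commutes with rotations because dilations do. ∎

## 5. Representation theory: the final part

### 5.1 $\mathcal M$ is a unitary highest weight module

**Proposition 3.** *$\mathcal M$ is an irreducible unitary $(\mathfrak g,K)$-module with highest weight $\lambda=(-(n+s),s,\dots,s,\mu)$. Its $K$-types are $\mathcal M_l=D(-\nu_l)\otimes D^l$ for $l\ge0$.*

*Proof.* By Proposition 1, $\mathcal M_l$ is the module $D(-\nu_l)\otimes D^l$ of $\mathrm{Spin}(2)\times\mathrm{Spin}(2n+2)$. The elements $-1$ of the two factors act by $e^{2\pi iH_0}$ and $e^{2\pi iH_1}$. Both equal $(-1)^{2s}$, so the action descends to the connected group $K$. Thus $\mathcal M$ is a $(\mathfrak g,K)$-module, and it is unitary by Proposition 1.

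The space $\mathcal M_0=e^{-r}\mathcal P_0$ generates $\mathcal M$ under the operators $Y=r$ and $W_\alpha=x_\alpha$. Its $\mathfrak s$-highest weight vector has weight $\lambda$. This vector is also killed by the root vectors of the roots $e^0\pm e^k$, because $-\nu_0$ is the largest eigenvalue of $H_0$. So $\mathcal M$ is a highest weight module with highest weight $\lambda$.

A submodule is the sum of its intersections with the $H_0$-eigenspaces $\mathcal M_l$. Since $\mathcal M_0$ is irreducible under $\mathfrak s$, the submodule either contains $\mathcal M_0$ or is orthogonal to it. In the first case it is $\mathcal M$. In the second case it is orthogonal to $U(\mathfrak g)\mathcal M_0=\mathcal M$, and so it is zero. ∎

### 5.2 Proof of Theorem 1

By Harish-Chandra's theorem [HC], an irreducible unitary $(\mathfrak g,K)$-module is the module of $K$-finite vectors of a unique irreducible unitary representation of $G$ on its Hilbert completion. We apply this to $\mathcal M$, whose completion is $\mathcal L$, and transport the action to $\mathscr H(\mu)$ by $\tau$. By Theorem 2 and Proposition 2, this action extends the rotation action. Proposition 3 gives the highest weight in part 1) and all of part 3).

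We next locate $\lambda$ in the diagram of [EHW]. The coordinate used there on the line $\lambda+\mathbb Re^0$ is $z=(\lambda+\rho,\,e^0+e^1)$, where $\rho=(n+1,n,\dots,0)$. The discrete series occupies $z<0$. On the line with $\mathfrak s$-weight $(s,\dots,s,\pm s)$, the first reduction point is $z=n+1$ [EHW, pp. 101, 125–126]. For our weight,
$$z=-(n+s)+s+(2n+1)=n+1 .$$
This completes part 1).

For part 2), note that $\mathrm{Spin}(2,1)$, whose complexified Lie algebra is $\mathrm{span}\{X,Y,\Theta\}$, commutes with $\mathrm{Spin}(2n+1)$. It therefore acts unitarily on the multiplicity space of $D_l$ in $\mathscr H(\mu)$. By part 3) and (2), the weights of $H_0$ on this space are
$$-\nu_l,\ -\nu_l-1,\ -\nu_l-2,\ \dots,$$
each with multiplicity one. A vector of weight $-\nu_l$ is thus a highest weight vector. Since $2\nu_l$ is an integer $\ge2$, it generates the discrete series representation $\mathcal D^-_{2\nu_l}$. That representation already has all the listed weights, so it is the whole multiplicity space. As $2\nu_l=2l_\mu+2$, part 2) follows. ∎

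**Remark 2.** Multiplication by $r^{-1/2}$ is a unitary map $\mathcal L\to L^2(\mathcal S^{2\mu})$. It turns the operators of Theorem 2 into the operators $\hat J_{AB}=r^{-1/2}J_{AB}\,r^{1/2}$ of [MZ], and it turns $\tau$ into their twisting map. We have therefore recovered their action on $\mathscr H(\mu)$, together with their realization of the module on $L^2(\mathcal S^{2\mu})$.

## Appendix. Square integrable solutions

Bound states are described in [MZ] as square integrable solutions of $H\psi=E\psi$. We check here that this agrees with (5).

In polar coordinates,
$$-\Delta_\mu+\frac c{r^2}=-\partial_r^2-\frac{2n}r\partial_r+\frac\Lambda{r^2},$$
where $\Lambda$ acts on the sphere. The operator $X$ commutes with rotations and lowers the degree, so by (15) it kills $r^{l+s}\mathscr R_l$. Hence $\Lambda=(l+s)(l+s+2n-1)$ on $\mathscr R_l$. On sections $r^{-n}u(r)y$ with $y\in\mathscr R_l$, the hamiltonian therefore acts on $u\in L^2(\mathbb R_+,dr)$ as
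$$-\frac12\frac{d^2}{dr^2}+\frac{l_\mu(l_\mu+1)}{2r^2}-\frac1r .$$

This operator is in the limit point case at $\infty$, where the potential is bounded. Its Frobenius exponents at $0$ are $l_\mu+1$ and $-l_\mu$, so it is in the limit point case at $0$ when $l_\mu\ge\frac12$. By Weyl's criterion [RS, Theorem X.7], it is then essentially self-adjoint on $C_c^\infty(\mathbb R_+)$.

Unless $(n,\mu)=(1,0)$, this applies to every $l$. Then $H$ is essentially self-adjoint on $C_c^\infty(\mathcal S^{2\mu})$. A square integrable solution lies in the domain of the adjoint, and so it satisfies (5).

The case $(n,\mu)=(1,0)$ is the ordinary hydrogen atom, where the Friedrichs extension is the usual hamiltonian. It excludes the solutions with a $1/r$ singularity, as does the list of eigenfunctions in [MZ].
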